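# The matroidal fibers of algebraic shifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guterman and Nevo conjectured that the $k$-uniform hypergraphs with a given exterior algebraic shifting $H$ are the bases of a matroid if and only if $H$ is an initial lexicographic segment. We prove this for all $k$. The same characterization holds for symmetric shifting and for shifting with respect to any order, which solves two further problems of theirs. We also show that every matroidal fiber inside an arbitrary host hypergraph is a direct sum of minors of the initial-segment matroids. Finally, we extend the characterization to generic initial spaces in every irreducible representation of a reductive group with one-dimensional weight spaces.

## 1. Introduction

A *$k$-graph* is a subset of $\binom{[n]}k$. It is *shifted* if it is closed under replacing a vertex of an edge by a smaller vertex outside that edge. Kalai's exterior and symmetric algebraic shifting operators $\Delta^e$ and $\Delta^s$ send each $k$-graph to a shifted $k$-graph with the same number of edges [K2]. For $\Delta^s$ one usually assumes characteristic zero.

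Both operators choose a basis greedily in lexicographic order. Any total order $\prec$ on $\binom{[n]}k$ can be used instead, and we write $\Delta^e_\prec$ and $\Delta^s_\prec$ for the resulting maps. The definitions are recalled in Section 3.

We say that a family of sets *is a matroid* if it is the family of bases of a matroid. In particular it must be nonempty. Several well-known matroids are fibers $\Delta^{-1}(H)$ of shifting, including the simplicial, hyperconnectivity, area-rigidity and generic rigidity matroids; see [GN].

### Previous results

**Conjecture** (Guterman–Nevo [GN, Conjecture 1.1]). *For $1\le k\le n$ and a shifted $k$-graph $H$, the fiber $(\Delta^e)^{-1}(H)$ is a matroid if and only if $H$ is an initial lexicographic segment.*

The "if" direction follows from a construction of Kalai [K1, §4]. Guterman and Nevo proved the "only if" direction in the following cases:

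- $k=2,3$ [GN, Theorem 1.2];
- $k\ge4$, provided that a certain $k$-set $s_H$, determined by the last edge of $H$, is not in $H$ [GN, Theorem 1.3];
- $H$ is an initial segment together with one further edge [GN, Corollary 5.3].

For symmetric shifting they proved the analogous statement for $k=2$ [GN, Proposition 4.2]. They asked for a characterization for symmetric shifting of hypergraphs [GN, Problem 6.1]. They also asked for one for shifting with respect to an arbitrary linear extension of the componentwise order [GN, Problem 6.3]. To my knowledge, these are the best previous results.

### New results

Fix a field $\mathbb F$, integers $1\le k\le n$, and any total order $\prec$ on $\binom{[n]}k$. Let $\Delta$ be either $\Delta^e_\prec$ or $\Delta^s_\prec$ over $\mathbb F$. Put $m=\binom nk$. For $0\le j\le m$, let $I_j$ be the initial segment of $\prec$ of size $j$.

**Theorem A.** *For a $k$-graph $H$, the fiber $\Delta^{-1}(H)$ is a matroid if and only if $H$ is an initial segment of $\prec$.*

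*Moreover, let $M$ be any matroid of rank $d$ on $\binom{[n]}k$ that is invariant under a subgroup of $S_n$ acting transitively on $k$-sets. Then $M$ has a basis $B$ with $\Delta(B)=I_d$.*

This proves the conjecture and solves both problems.

Let $N_j$ be the matroid whose family of bases is $\Delta^{-1}(I_j)$. The next theorem shows that these matroids account for all matroidal fibers, even when shifting is restricted to the subgraphs of a fixed host.

**Theorem B.** *Let $G$ be a nonempty $k$-graph, and put $\Phi_G(H)=\{B\subseteq G:\Delta(B)=H\}$.*

1. *If $\Phi_G(H)$ is a matroid, then there are $\operatorname{Aut}(G)$-invariant sets $G=Y_{-1}\supseteq Y_0\supseteq\dots\supseteq Y_m=\emptyset$ such that this matroid equals*
$$\bigoplus_{j=0}^m\,(N_j|Y_{j-1})/Y_j .$$
*In particular, it is representable.*
2. *If $\Phi_G(H)$ is a connected matroid, then $H=\Delta(G)\cap I_j$ for some $j$.*
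3. *If $G$ is edge-transitive, then $\Phi_G(H)$ is a matroid if and only if $H=\Delta(G)\cap I_j$ for some $j$.*

Exterior shifting takes generic initial spaces in the $\mathrm{GL}_n$-module $\bigwedge^k\mathbb F^n$. Our last theorem treats other representations. The terms are defined in Section 6.

**Theorem C.** *Let $W$ be an irreducible rational representation of a connected reductive group over an algebraically closed field, with all weight spaces one-dimensional. Order the weights in any way that puts higher weights first. For a Borel-fixed set $H$ of weights, the family $\{B:\operatorname{gin}(B)=H\}$ is a matroid if and only if $H$ is an initial segment.*

This covers ordinary generic initial spaces of sets of monomials (Corollary 6.1), where the symmetry group need not be transitive on the ground set.

### Method

Guterman and Nevo construct explicit violations of the exchange axiom. We instead assume that a fiber is a matroid and intersect it with the matroids $N_j$. The tools are Edmonds' matroid intersection theorem [Ed] and the lattice of minimizers of a submodular function. Decomposing along this lattice is the basic idea of the theory of principal partitions [N, F], and Lemma 2.2 below is standard in that theory.

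## 2. Greedy maps and matroid intersection

Let $A$ be a matrix over a field, with linearly independent rows indexed by a finite set $E$ and columns indexed by $[m]$. For $B\subseteq E$ and $0\le j\le m$, put
$$r_j(B)=\operatorname{rank}A[B,[j]].$$
This is the rank function of a matroid $N_j$ on $E$. For shifting, Lemmas 2.1 and 3.1 show that this agrees with the notation of the introduction.

The *greedy map* of $A$ is
$$\delta(B)=\{j\in[m]:r_j(B)>r_{j-1}(B)\}.$$
Thus $\delta(B)$ indexes the columns of $A[B,[m]]$ that are not spanned by earlier columns. We have
$$r_j(B)=|\delta(B)\cap[j]|,\qquad |\delta(B)|=|B|. \tag{1}$$
A relation among columns remains valid when rows are deleted, so
$$B\subseteq B'\ \Longrightarrow\ \delta(B)\subseteq\delta(B'). \tag{2}$$

The following is the argument of [K1, §4] and [GN, Corollary 3.3] in this setting.

**Lemma 2.1.** *The fiber of $\delta$ over $\delta(E)\cap[j]$ is the family of bases of $N_j$.*

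*Proof.* A set $B$ is a basis of $N_j$ exactly when $|B|=r_j(B)=r_j(E)$. By (1), this says
$$|\delta(B)|=|\delta(B)\cap[j]|=|\delta(E)\cap[j]|.$$
Since $\delta(B)\subseteq\delta(E)$, this is equivalent to $\delta(B)=\delta(E)\cap[j]$. ∎

Let $M$ and $N$ be matroids on $E$ with rank functions $r_M$ and $r_N$, and put
$$f(Y)=r_N(Y)+r_M(E\setminus Y)\qquad(Y\subseteq E).$$
**Edmonds' theorem** [Ed] states that the largest size of a set independent in both $M$ and $N$ equals $\min f$.

**Lemma 2.2.**

(a) *We have $\min f=\max\{r_N(B):B\text{ is a basis of }M\}$.*

(b) *One minimizer of $f$ is contained in all the others. This smallest minimizer is invariant under every common automorphism of $M$ and $N$.*

(c) *If $B$ is a basis of $M$ with $r_N(B)=\min f$, and $Y$ is any minimizer of $f$, then*
$$r_N(B\cap Y)=r_N(Y),\qquad r_N(B)=r_N(Y)+|B\setminus Y|.$$

*Proof.* (a) The common independent sets are exactly the $N$-independent subsets of bases of $M$. Apply Edmonds' theorem.

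(b) Rank functions are submodular, so $f(Y\cap Z)+f(Y\cup Z)\le f(Y)+f(Z)$. Hence the minimizers are closed under intersection, and there is a smallest one. A common automorphism preserves $f$, so it preserves this set.

(c) We have
$$r_N(B)\le r_N(B\cap Y)+|B\setminus Y|\le r_N(Y)+|B\setminus Y|\le f(Y)=r_N(B).$$
Equality therefore holds throughout. ∎

## 3. Shifting is a greedy map

Let $X=(X_{ij})$ be an $n\times n$ matrix of indeterminates, and let $\mathbb L=\mathbb F(X_{ij})$. We define two matrices over $\mathbb L$ with rows and columns indexed by $k$-sets. We order the columns by $\prec$ and so identify them with $[m]$.

**Exterior shifting.** By definition, $\Delta^e_\prec$ is the greedy map of the compound matrix
$$A^e_{T,S}=\det X[T,S].$$

**Symmetric shifting.** Let $R=\mathbb L[x_1,\dots,x_n]$ and $y_j=\sum_iX_{ij}x_i$. For $S=\{s_1<\dots<s_k\}$, put
$$\mu_S=\prod_{a=1}^k y_{s_a+k-a}.$$
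The map $S\mapsto\mu_S$ is a bijection from the $k$-sets to the monomials of degree $k$ in $y_k,\dots,y_n$. It respects the lexicographic order of sorted index sequences.

For a $k$-graph $B$, let $J_B$ be the Stanley–Reisner ideal of the complex generated by $B$. Its degree $k$ part is spanned by the monomials of degree $k$ whose support is contained in no edge of $B$. Put
$$V_B=\bigl(R/(J_B+(y_1,\dots,y_{k-1}))\bigr)_k .$$
Then $\Delta^s_\prec(B)$ consists of those $S$ for which $\mu_S$ is not in the span of $\{\mu_{S'}:S'\prec S\}$ in $V_B$.

For the lexicographic order this is Kalai's definition (see [K2] or [GN, §2.2]). That definition chooses a greedy basis of $(R/J_B)_k$ from all degree $k$ monomials in $y_1,\dots,y_n$, and records the sets $S$ for which $\mu_S$ is chosen. The monomials divisible by one of $y_1,\dots,y_{k-1}$ precede every $\mu_S$, so we may first take the quotient by their span.

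Define
$$A^s_{T,S}=\prod_{a=1}^k\det X\bigl[T,\ [k-1]\cup\{s_a+k-a\}\bigr].$$

**Lemma 3.1.** *The matrices $A^e$ and $A^s$ are invertible, and their greedy maps are $\Delta^e_\prec$ and $\Delta^s_\prec$. For either matrix, $r_j(\pi B)=r_j(B)$ for all $j$, all $B$ and all $\pi\in S_n$. In particular, $\Delta(\pi B)=\Delta(B)$.*

*Proof.* The matrix $A^e$ represents $\bigwedge^kX$, so it is invertible.

We turn to $A^s$. For $T=\{t_1<\dots<t_k\}$, define $p_T\in\mathbb L^n$ to be zero outside $T$, with
$$(p_T)_{t_a}=(-1)^{a+k}\det X[T\setminus\{t_a\},[k-1]].$$
Here an empty determinant is $1$. The support of $p_T$ is exactly $T$. Laplace expansion gives
$$y_j(p_T)=0\quad(j<k),\qquad y_j(p_T)=\det X[T,[k-1]\cup\{j\}]\quad(j\ge k).$$

The space $V=(R/(y_1,\dots,y_{k-1}))_k$ has basis $\{\mu_S\}$. Evaluation at the points $p_T$ is a well-defined linear map
$$\mathrm{ev}:V\to\mathbb L^{\binom{[n]}k},$$
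and its matrix is $A^s$. It sends $x_T=\prod_{t\in T}x_t$ to a nonzero multiple of the unit vector at $T$. Hence $\mathrm{ev}$ is surjective, and the square matrix $A^s$ is invertible.

Every monomial in $(J_B)_k$ vanishes at $p_T$ for every $T\in B$. Also $x_T\in J_B$ for every $k$-set $T\notin B$. So $\mathrm{ev}$ maps the image of $(J_B)_k$ in $V$ onto the space of vectors vanishing on $B$. It therefore induces an isomorphism $V_B\to\mathbb L^B$ that sends $\mu_S$ to column $S$ of $A^s$, restricted to the rows in $B$. Thus the greedy map of $A^s$ is $\Delta^s_\prec$.

Finally, let $\pi\in S_n$. The field automorphism $X_{ij}\mapsto X_{\pi(i)j}$ sends each $k\times k$ minor $\det X[T,S]$ to $\pm\det X[\pi T,S]$, with a sign depending only on $\pi$ and $T$. So it sends row $T$ of either matrix to plus or minus row $\pi T$. Field automorphisms preserve rank, which gives $r_j(\pi B)=r_j(B)$. ∎

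## 4. Proof of Theorem A

Let $E=\binom{[n]}k$, and let $A$ be the matrix of Lemma 3.1 whose greedy map is $\Delta$. Since $A$ is invertible, $\delta(E)=[m]$. By Lemma 2.1, $\Delta^{-1}(I_d)$ is the family of bases of $N_d$, and $N_d$ has rank $d$. This proves the "if" direction.

Now let $M$ be a matroid of rank $d$ on $E$, invariant under a group $\Gamma\le S_n$ that is transitive on $E$. By Lemma 3.1, $N_d$ is also $\Gamma$-invariant. By Lemma 2.2(b), the smallest minimizer of
$$f(Y)=r_d(Y)+r_M(E\setminus Y)$$
is $\Gamma$-invariant, so it is $\emptyset$ or $E$. Since $f(\emptyset)=f(E)=d$, we get $\min f=d$.

By Lemma 2.2(a), some basis $B$ of $M$ satisfies $r_d(B)=d$. Then $B$ is a basis of $N_d$, so $\Delta(B)=I_d$. This proves the second assertion.

Finally, suppose that $\Delta^{-1}(H)$ is a matroid. It has rank $d=|H|$ by (1), and it is $S_n$-invariant by Lemma 3.1. So it has a basis $B$ with $\Delta(B)=I_d$. Every one of its bases shifts to $H$, and therefore $H=I_d$. ∎

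## 5. Arbitrary hosts

We return to the general setting of Section 2. Write $\mathcal B(M)$ for the family of bases of a matroid $M$.

**Proposition 5.1.** *Let $H\subseteq[m]$, and let $M$ be a matroid on $E$ with $\mathcal B(M)\subseteq\delta^{-1}(H)$. Put $Y_{-1}=E$. For $0\le j\le m$, let $Y_j$ be the smallest minimizer of*
$$f_j(Y)=r_j(Y)+r_M(E\setminus Y).$$
*Then $Y_{-1}\supseteq Y_0\supseteq\dots\supseteq Y_m=\emptyset$, and the matroid*
$$Q=\bigoplus_{j=0}^mQ_j,\qquad Q_j=(N_j|Y_{j-1})/Y_j,$$
*satisfies $\mathcal B(M)\subseteq\mathcal B(Q)\subseteq\delta^{-1}(H)$.*

*Proof.* Put $h_j=|H\cap[j]|$. By (1), every basis $B$ of $M$ has $r_j(B)=h_j$. Hence $\min f_j=h_j$ by Lemma 2.2(a), and Lemma 2.2(c) applies to every basis of $M$.

**Step 1: $Y_{j-1}$ is a minimizer of $f_j$.** For $j=0$ this holds because $f_0(E)=0$. Let $j\ge1$. The difference $f_j(Y)-f_{j-1}(Y)$ is $1$ if $j\in\delta(Y)$, and $0$ otherwise.

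If $j\in H$, then $f_j(Y_{j-1})\le h_{j-1}+1=h_j$, as required.

If $j\notin H$, then
$$h_{j-1}\le f_{j-1}(Y_j)\le f_j(Y_j)=h_j=h_{j-1}.$$
So $Y_j$ minimizes $f_{j-1}$, and $j\notin\delta(Y_j)$. The first fact gives $Y_{j-1}\subseteq Y_j$. The second fact and (2) then give $j\notin\delta(Y_{j-1})$. Thus $f_j(Y_{j-1})=h_{j-1}=h_j$.

Since $Y_j$ is the smallest minimizer of $f_j$, it follows that $Y_j\subseteq Y_{j-1}$ for all $j$. Also $f_m(\emptyset)=r_M(E)=|H|=h_m$, so $Y_m=\emptyset$.

The sets $D_j=Y_{j-1}\setminus Y_j$ therefore partition $E$, with empty parts allowed. The matroid $Q_j$ has ground set $D_j$ and rank
$$q_j=r_j(Y_{j-1})-r_j(Y_j).$$

**Step 2: $\mathcal B(M)\subseteq\mathcal B(Q)$.** Let $B$ be a basis of $M$. Apply Lemma 2.2(c) to the minimizers $Y_j$ and $Y_{j-1}$ of $f_j$. This gives
$$|B\setminus Y_j|=h_j-r_j(Y_j),\qquad |B\setminus Y_{j-1}|=h_j-r_j(Y_{j-1}).$$
Subtracting, we get $|B\cap D_j|=q_j$. The same lemma says that $B\cap Y_{j-1}$ spans $Y_{j-1}$ in $N_j$. Hence $B\cap D_j$ spans $Q_j$, and so it is a basis of $Q_j$. Thus $B$ is a basis of $Q$.

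Counting $B\setminus Y_j$ also gives
$$q_0+\dots+q_j=h_j-r_j(Y_j). \tag{3}$$

**Step 3: $\mathcal B(Q)\subseteq\delta^{-1}(H)$.** Let $B$ be a basis of $Q$, and fix $j$. By (1), it suffices to show that $r_j(B)=h_j$. By a row *at level $i$* we mean a row of $A$ truncated to its first $i$ entries. A linear relation among rows at one level also holds at every lower level.

Let $i>j$. Every row in $D_i$ is a linear combination of the rows in $(B\cap D_i)\cup Y_i$ at level $i$, and hence at level $j$. Descending induction on $i$, starting from $Y_m=\emptyset$, shows that $B\cap Y_j$ spans $Y_j$ in $N_j$. Consequently $r_j(B)=r_j(B\cup Y_j)$.

Let $i\le j$. The rows in $B\cap D_i$ are independent modulo the span of the rows in $Y_i$ at level $i$, and hence at level $j$. Starting from $Y_j$, add the sets $B\cap D_j,\ B\cap D_{j-1},\dots,B\cap D_0$ in this order. Just before $B\cap D_i$ is added, the current set is contained in $Y_i$. So this addition raises $r_j$ by exactly $q_i$. By (3),
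$$r_j(B)=r_j(B\cup Y_j)=r_j(Y_j)+q_0+\dots+q_j=h_j.\qquad∎$$

**Proof of Theorem B.** Restrict the matrix of Lemma 3.1 to the rows in $G$. These rows are independent. The greedy map of the restricted matrix is $\Delta$ on subsets of $G$, and its matroids are the restrictions $N_j|G$.

Suppose that $\Phi_G(H)=\mathcal B(M)$. Then both inclusions in Proposition 5.1 are equalities, so $M=Q$. By Lemma 3.1, $\operatorname{Aut}(G)$ preserves $M$ and every $N_j|G$. By Lemma 2.2(b), it preserves every $Y_j$. All the summands are representable over $\mathbb L$. This proves part 1.

Suppose in addition that $M$ is connected or that $G$ is edge-transitive. Then every $Y_j$ is $G$ or $\emptyset$, so $M=N_j|G$ for some $j$. By Lemma 2.1, $H=\Delta(G)\cap I_j$. Conversely, Lemma 2.1 shows that $\Phi_G(\Delta(G)\cap I_j)$ is always a matroid. This proves parts 2 and 3. ∎

**Example 5.2.** Connectedness and edge-transitivity cannot be dropped from parts 2 and 3. Use lexicographic exterior shifting with $n=4$, and take
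$$G=\{12,13,14,23\},\qquad H=\{12,13,23\}.$$
Both graphs are shifted, so they are fixed by $\Delta$. The other three-edge subgraphs of $G$ are spanning trees, and these shift to $\{12,13,14\}$. Thus $\Phi_G(H)=\{H\}$ is a matroid, although $H$ is not an initial segment of $\Delta(G)$.

## 6. Generic initial spaces

Let $\mathcal G$ be a connected reductive group over an algebraically closed field. Fix a maximal torus and opposite Borel subgroups $P^+$ and $P^-$ containing it. Let $W$ be an irreducible rational representation of $\mathcal G$ with one-dimensional weight spaces.

List the set $E$ of weights as $\lambda_1,\dots,\lambda_m$, so that $i<j$ whenever $\lambda_i-\lambda_j$ is a nonzero sum of positive roots. Choose a nonzero vector $v_i$ of weight $\lambda_i$. For $B\subseteq E$ and $0\le j\le m$, put
$$W_B=\operatorname{span}\{v_i:\lambda_i\in B\},\qquad F_j=\operatorname{span}\{v_{j+1},\dots,v_m\}.$$
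A set $H\subseteq E$ is *Borel-fixed* if $W_H$ is $P^+$-stable.

The *initial weight* of a nonzero vector is the first weight at which it has a nonzero coordinate. For a subspace $U$, let $\operatorname{in}(U)$ be the set of initial weights of its nonzero vectors. Define $\operatorname{gin}(B)=\operatorname{in}(gW_B)$ for general $g\in\mathcal G$. The proof below shows that this is well defined.

We use the following standard facts [J, Chapters II.1–II.2].

- **(R1)** The sets $P^-P^+$ and $P^+P^-$ are dense in $\mathcal G$.
- **(R2)** The group $P^-$ maps a weight vector into the span of itself and vectors of lower weight. Hence every $F_j$ is $P^-$-stable.
- **(R3)** The Weyl group permutes $E$. Its longest element sends the highest weight $\lambda_1$ to the lowest weight $\lambda_m$.
- **(R4)** The line through $v_1$ is the only $P^+$-stable line in $W$. By the Lie–Kolchin theorem, every nonzero $P^+$-stable subspace therefore contains $v_1$.

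By irreducibility, $\mathcal Gv_m$ spans $W$. The line through $v_m$ is $P^-$-stable, so (R1) also gives:

- **(R5)** The orbit $P^+v_m$ spans $W$.

**Proof of Theorem C.** For $g\in\mathcal G$, let $A^g$ be the invertible matrix whose row $\lambda_i$ lists the coordinates of $gv_i$. Identify column $j$ with $\lambda_j$. By row reduction, the greedy map of $A^g$ is $B\mapsto\operatorname{in}(gW_B)$. Its rank functions are
$$r_j^g(B)=\dim\,(gW_B+F_j)/F_j .$$
Put $r_j(B)=\max_g r^g_j(B)$. The set $\Omega$ of those $g$ that attain all these finitely many maxima is open and dense in $\mathcal G$. So $\operatorname{gin}$ is well defined, and it is the greedy map of $A^g$ for every $g\in\Omega$. The "if" direction now follows from Lemma 2.1.

We need two further observations. First, if $\dot w\in\mathcal G$ represents a Weyl group element $w$, then $r_j^{g\dot w}(B)=r_j^g(wB)$. So the functions $r_j$ and the fibers of $\operatorname{gin}$ are Weyl-invariant.

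Second, (R2) gives $r_j^{cg}=r_j^g$ for $c\in P^-$. By (R1), the open subset $\Omega^+=\Omega\cap P^+$ of $P^+$ is therefore nonempty, and hence dense in $P^+$.

Let $H$ be Borel-fixed and put $d=|H|$. Suppose that $\operatorname{gin}^{-1}(H)$ is a matroid $M$, but that $H\ne\{\lambda_1,\dots,\lambda_d\}$. Then
$$U:=W_H\cap F_d\neq0,\qquad W_H+F_d\ne W. \tag{4}$$
For $b\in\Omega^+$ we have $bW_H=W_H$. Thus $\operatorname{gin}(H)=H$, and $H$ is a basis of $M$.

Let $Y$ be the smallest minimizer of $r_d(Y)+r_M(E\setminus Y)$. It is Weyl-invariant by Lemma 2.2(b). By (1), $r_d$ is constant on the bases of $M$. So parts (a) and (c) of Lemma 2.2 give
$$|H|-r_d(H)=|H\cap Y|-r_d(H\cap Y), \tag{5}$$
$$r_d(H\cap Y)=r_d(Y). \tag{6}$$
For $b\in\Omega^+$, define $\varphi_b:W\to W/F_d$ by $\varphi_b(v)=bv+F_d$. Its rank on $W_B$ is $r_d(B)$ for every $B\subseteq E$.

By (5), the kernels of $\varphi_b$ on $W_H$ and on $W_{H\cap Y}$ have the same dimension, so they coincide. The first kernel is $W_H\cap b^{-1}F_d=b^{-1}U$. Hence $b^{-1}U\subseteq W_Y$ for all $b\in\Omega^+$, and by density for all $b\in P^+$.

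Thus $W_Y$ contains the span of $P^+U$, which is a nonzero $P^+$-stable subspace. By (R4), $\lambda_1\in Y$. By (R3) and the Weyl-invariance of $Y$, also $\lambda_m\in Y$.

By (6), $\varphi_b(W_Y)=\varphi_b(W_{H\cap Y})\subseteq\varphi_b(W_H)$. Since $v_m\in W_Y$, we obtain
$$bv_m\in bW_H+F_d=W_H+F_d$$
for all $b\in\Omega^+$, and by density for all $b\in P^+$. By (R5), $W_H+F_d=W$. This contradicts (4). ∎

**Corollary 6.1.** *Work over an algebraically closed field of characteristic $0$ or $p>k$, and fix a term order with $x_1>\dots>x_n$. Let $H$ be a set of monomials of degree $k$. The sets of degree $k$ monomials whose span has generic initial space $\operatorname{span}H$ form a matroid if and only if $H$ consists of the $|H|$ largest monomials of degree $k$.*

*Proof.* In these characteristics, the forms of degree $k$ are an irreducible $\mathrm{GL}_n$-module, and each weight space is spanned by one monomial. Listing the monomials in decreasing term order puts higher weights first. Initial segments are Borel-fixed. Generic initial spaces are also Borel-fixed, by the theorem of Galligo and Bayer–Stillman [Ei, Theorem 15.20], so the fiber is empty unless $H$ is Borel-fixed. Now apply Theorem C. ∎

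**Example 6.2.** Irreducibility cannot be dropped from Theorem C. Consider quadratic forms in $x>y$ in characteristic $2$. The span of $H=\{x^2,y^2\}$ is $\mathrm{GL}_2$-stable, so $\operatorname{gin}(H)=H$. The other two pairs of monomials both have $\operatorname{gin}$ equal to $\{x^2,xy\}$. So the fiber over $H$ is the matroid $\{H\}$, although $H$ is not an initial segment.
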